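\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\HH}{\mathbf{(H)}}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Confluent realizations of ergodic diffusions\\ and application to Richardson-Romberg extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether two solutions of an ergodic stochastic differential equation merge when they share the same Brownian path depends on the coefficient $\sigma$, while the law of each solution only depends on $\sigma\sigma^*$. We ask whether confluence can always be obtained by a good choice of the square root. We prove that it can, for every smooth elliptic ergodic diffusion on $\R^d$ satisfying a mild integrability condition. With $d+1$ Brownian motions, a uniformly small modification of $\sigma$ inside an arbitrarily small ball makes trajectories merge at any prescribed exponential rate. In every dimension $d\ge2$, there are diffusions for which $d$ Brownian motions are not enough. When the noise is additive they are enough: a state-dependent rotation of the noise always produces confluence. Moreover, the infimum of the top Lyapunov exponent over all rotations is exactly the stationary mean of the \emph{smallest} eigenvalue of the symmetrized Jacobian of the drift.

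As an application, the Richardson-Romberg approximation of the invariant distribution reaches its minimal asymptotic variance without any contraction assumption.
\end{abstract}

\noindent\textit{AMS classification}: 60H10, 37H15, 60J60, 65C05.

\section{Introduction and motivations}

Richardson-Romberg extrapolation reduces the bias of an Euler scheme by combining it with a second scheme of half step. Suppose that the target is the invariant distribution of a diffusion. Lemaire, Pag\`es and Panloup \cite{LPP} proved that the extrapolation then costs nothing in asymptotic variance, provided that two solutions driven by the same Brownian path end up together. They showed that this \emph{confluence} is essentially automatic in dimension one and can fail in higher dimension, and they gave sufficient conditions for it. In random dynamics, the same property is called synchronization by noise. Our purpose is to show that, for elliptic diffusions, it need not be assumed: it can be produced without changing the law of the diffusion.

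Consider the equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t
\end{equation}
on $\R^d$, where $\sigma(x)$ is a $d\times d$ matrix. Set $a=\sigma\sigma^*$ and $\ell(x)=\sup_{|y-x|\le1}\|Db(y)\|$. Our standing assumption is the following.

\medskip\noindent
$\HH$: \emph{$b$ and $\sigma$ are ${\cal C}^\infty$, $\sigma$ is Lipschitz continuous and everywhere invertible, solutions do not explode, and there is an invariant distribution $\nu$ such that $\int \ell\,d\nu<+\infty$.}

\medskip\noindent
The integrability of $\ell$ is automatic when $b$ is Lipschitz continuous. Assumption $\HH$ also covers the usual dissipative polynomial models with non-degenerate additive noise, such as multi-well gradient systems, the Hopf normal form and the Lorenz system. Classically, it implies that the semi-group is strong Feller with positive densities, and that $\nu$ is unique with a smooth positive density. The stationary process is mixing, and the ergodic theorem holds from every starting point.

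We call \emph{root} any smooth Lipschitz map $\tau$ from $\R^d$ to the $d\times m$ matrices such that $\tau\tau^*=a$. Given a root and an $m$-dimensional Brownian motion $W$, the \emph{duplicated system} is the pair $(X^x,X^y)$, where
\begin{equation}\label{dup}
dX^x_t=b(X^x_t)dt+\tau(X^x_t)dW_t,\qquad X^x_0=x .
\end{equation}
Each component has the law of a solution of \eqref{sde}, but their joint law depends on $\tau$. Let $J_t$ be the derivative of the solution with respect to its starting point. The top Lyapunov exponent is
\[
\lambda(\tau)=\inf_{T>0}\frac1T\,\E\log\|J_T\|,\qquad X_0\sim\nu .
\]

\begin{definition}
A root $\tau$ is \emph{weakly confluent} if the image $\nu_\Delta$ of $\nu$ on the diagonal is the only invariant distribution of the duplicated system. It is \emph{exponentially confluent} if $\lambda(\tau)<0$ and
\[
\forall\,x,y\in\R^d,\qquad \limsup_{t\to+\infty}\frac1t\log|X^x_t-X^y_t|\le\lambda(\tau)\quad a.s.
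\]
\end{definition}

The second property implies the first, by dominated convergence. Two questions should now be distinguished.

\smallskip\noindent
$\rhd$ \emph{Is a given equation confluent?} A negative exponent and an irreducibility property of the duplicated system imply confluence; see Baxendale \cite{Bax91} on compact manifolds, and \cite{FGS,New} in more general spaces. The difficulty is the sign of the exponent. Confluence has been established under monotonicity-type conditions, for large noise, and for some gradient systems with small noise or with symmetries \cite{LPP,FGS,GT}. On the other hand, the exponent can be positive even when the noise is additive \cite{CE}. For numerical purposes, Fang and Giles \cite{FG} get around this obstacle by adding an attracting drift between the two schemes, which they compensate by Girsanov weights.

\smallskip\noindent
$\rhd$ \emph{Is a given diffusion realized by a confluent equation?} Flows with the same one-point motion may have different exponents. Explicit cases are studied in \cite{Bax86}, and the geometry attached to the choice of a root is described in \cite{ELL}. The classical couplings of \cite{LR,CL} bring two copies of a diffusion together. However, their correlation depends on the pair of points and is singular on the diagonal, so the two copies do not solve one equation with one noise. For finite Markov chains, the corresponding question is the road colouring problem solved by Trahtman \cite{Tra}; see also \cite{YY}. We know of no general result of this kind for multidimensional diffusions.

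\smallskip
We answer the second question. In Section~\ref{sec:gen}, we prove that \emph{every diffusion satisfying $\HH$ has an exponentially confluent root with $d+1$ columns}, whose exponent is as negative as desired (Theorem~\ref{th:gen}). Section~\ref{sec:d} deals with roots having $d$ columns. We first show that they do not suffice in general, so that $d+1$ is the optimal number for every $d\ge2$ (Theorem~\ref{th:cex}). We then prove that they always suffice when $\sigma=I_d$, and we compute the best exponent (Theorem~\ref{th:add}):
\[
\inf_{R:\R^d\to O(d)}\lambda(R)=\int_{\R^d}\min_{|u|=1}\big(Db(x)u\,|\,u\big)\,\nu(dx)<0 .
\]
Thus, for additive noise, the one-dimensional confluence theorem of \cite{LPP} holds in every dimension up to a rotation of the noise. Section~\ref{sec:RR} gives the application to Richardson-Romberg extrapolation. Two auxiliary propositions are proved in the appendices.

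The roots are built by adding oscillations of small amplitude and high frequency, in the spirit of Nash's construction of isometric embeddings \cite{Nash}. A single trajectory does not feel them, but they act on tangent vectors as new independent noises. This creates a problem of linear stabilization by noise, a subject that goes back to Has'minskii \cite{Has} and to Arnold, Crauel and Wihstutz \cite{ACW}. In those works the added noise changes the system, whereas here the law of the diffusion is fixed.

\medskip\noindent{\sc Notations.} $\bullet$ $(\cdot|\cdot)$ and $|\cdot|$ are the Euclidean inner product and norm, and $\|\cdot\|$ is the operator norm. We write $u\wedge v=uv^*-vu^*$, and $\partial_v$ is the derivative in the direction $v$.

\noindent$\bullet$ ${\cal A}$ and ${\cal A}^{(2)}$ are the generators of the diffusion and of the duplicated system.

\noindent$\bullet$ Let $v$ be uniformly distributed on the unit sphere and let $c_d=-\E\log|v_1|<+\infty$. Projecting $v$ on a top singular vector shows that, for every $d\times d$ matrix $J$,
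\begin{equation}\label{sphere}
\log\|J\|\le c_d+\E\log|Jv| .
\end{equation}

\section{The general elliptic case}\label{sec:gen}

\begin{theorem}\label{th:gen}
Assume $\HH$. Let $D$ be an open ball and let $\Lambda,\eta>0$. There is an exponentially confluent root $\tau$ with $d+1$ columns such that
\[
\lambda(\tau)\le-\Lambda,\qquad \tau=(\sigma,0)\ \text{ outside }D,\qquad \sup_{x}\|\tau(x)-(\sigma(x),0)\|\le\eta .
\]
\end{theorem}

\begin{remark}
$\rhd$ The rate is an almost sure and asymptotic one. It cannot hold in $L^1$ in general, because $\E(X^x_t-X^y_t)$ does not depend on the root. We give no bound on the time needed to enter the exponential regime.

\noindent$\rhd$ For such a root, the stationary solution $(X_t)_{t\in\R}$ is a function of the past of the noise. Indeed, $X_0$ is the limit in probability of the solution started from any fixed point at time $-t$, as $t\to+\infty$.
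\end{remark}

\subsection{Two tools}

Say that a root $\tau$ with $m$ columns is \emph{steerable} if the diagonal meets every non-empty closed set $F\subset\R^d\times\R^d$ that is invariant under the flows of all the vector fields
\begin{equation}\label{fields}
(x,y)\longmapsto(\tau(x)u,\tau(y)u),\qquad u\in\R^m .
\end{equation}
The first tool is a variant of the criteria in \cite{Bax91,FGS,New}. We prove it under our assumptions in Appendix~\ref{app:A}.

\begin{prop}\label{pr:crit}
Assume $\HH$. A steerable root with $\lambda(\tau)<0$ is exponentially confluent.
\end{prop}

The second tool describes the effect of oscillations. Let $\tau_0$ be a root with $m$ columns. Let $\omega_1,\dots,\omega_n$ be unit vectors of $\R^d$, and let $A_1,\dots,A_n$ be smooth compactly supported maps from $\R^d$ to the skew-symmetric $m\times m$ matrices. Define
\begin{equation}\label{osc}
\tau_\eps=\tau_0\,e^{\Omega_\eps},\qquad \Omega_\eps(x)=\sqrt2\,\eps\sum_{k=1}^n\frac1k\sin\Big(\frac{k(\omega_k|x)}{\eps}\Big)A_k(x).
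\end{equation}
Each $\tau_\eps$ is a root, and $\tau_\eps\to\tau_0$ uniformly as $\eps\to0$. Now let $B,B^1,\dots,B^n$ be independent $m$-dimensional Brownian motions. Let $X$ solve $dX_t=b(X_t)dt+\tau_0(X_t)dB_t$, with $X_0\sim\nu$ independent of all of them. Denote by $\bar J_t$ the fundamental matrix of the linear equation
\begin{equation}\label{lim}
dv_t=Db(X_t)v_t\,dt+\partial_{v_t}\tau_0(X_t)\,dB_t+\sum_{k=1}^n(\omega_k|v_t)\,(\tau_0A_k)(X_t)\,dB^k_t .
\end{equation}

\begin{prop}\label{pr:osc}
Assume $\HH$. For every $T>0$, $\ \limsup_{\eps\to0}\lambda(\tau_\eps)\le\frac1T\,\E\log\|\bar J_T\|$.
\end{prop}

This is proved in Appendix~\ref{app:B}.

\subsection{Proof of Theorem \ref{th:gen}}

\step{1 (A root whose last column has a sink)} Let $x_0$ be the centre of $D$, and let $\psi\ge0$ be smooth and positive exactly on $D$. Set
\[
V(x)=-\psi(x)(x-x_0),\qquad r=\sigma^{-1}V,\qquad \tau_0=\big(\sigma\sqrt{I_d-rr^*},\ V\big).
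\]
After multiplying $\psi$ by a small constant, $|r|<1$ and $\tau_0$ is a root within $\eta/2$ of $(\sigma,0)$. The unit vector $\mathbf n=(r,-\sqrt{1-|r|^2})\in\R^{d+1}$ satisfies $\tau_0\mathbf n=0$.

Let $(e_k)$ be the canonical basis of $\R^d$ and let $p_k=\tau_0^*a^{-1}e_k$, so that $\tau_0p_k=e_k$. Fix a non-zero $\chi\in{\cal C}_c^\infty(D\setminus\{x_0\})$ and $K>0$. We use \eqref{osc} with
\[
\omega_k=e_k,\qquad A_k=K\chi\;p_k\wedge\mathbf n,\qquad k=1,\dots,d .
\]
Then $\tau_0A_k=K\chi\,e_k\mathbf n^*$, and \eqref{lim} becomes
\begin{equation}\label{lim1}
dv_t=Db(X_t)v_t\,dt+\partial_{v_t}\tau_0(X_t)\,dB_t+K\chi(X_t)\sum_{k=1}^d(v_t|e_k)\,e_k\,d\beta^k_t ,
\end{equation}
where the $\beta^k$ are independent real Brownian motions, independent of $B$.

\step{2 (The exponent)} We use a smoothed $\ell^1$-norm. Let $\delta=1/(4d^2)$ and
\[
N(v)=\sum_{k=1}^dN_k(v),\qquad N_k(v)=\big(v_k^2+\delta^2|v|^2\big)^{1/2},\qquad {\cal L}=\sum_{j=1}^dv_j^2\,\partial_j^2 .
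\]
For $j\ne k$, we have $\partial_j^2N_k\le\delta^2/N_k\le\delta/|v|$. For $j=k$, write $N_k^2=\alpha v_k^2+\gamma$, where $\gamma\le\delta^2|v|^2$ does not depend on $v_k$. Then $v_k^2\partial_k^2N_k=\alpha v_k^2\gamma/N_k^3\le\delta|v|$. Hence ${\cal L}N\le2d\delta|v|\le2d\delta N$. By Euler's identity and Schwarz's inequality, $\sum_j(v_j\partial_jN)^2\ge N^2/d$. Therefore
\[
{\cal L}\log N=\frac{{\cal L}N}{N}-\frac{\sum_j(v_j\partial_jN)^2}{N^2}\le2d\delta-\frac1d=-\frac1{2d}.
\]
The derivatives of order $j\ge1$ of $\log N$ are $O(|v|^{-j})$. By \eqref{lim1}, the drift of $\log N(v_t)$ is thus at most
\[
C\big(1+\|Db(X_t)\|\big)-\frac{K^2}{4d}\chi^2(X_t),
\]
where $C$ does not depend on $K$. Its martingale part has a bracket with bounded derivative. We take expectations, use \eqref{sphere}, and let $T\to+\infty$ in Proposition~\ref{pr:osc}. This gives
\[
\limsup_{\eps\to0}\lambda(\tau_\eps)\le C\big(1+\nu(\ell)\big)-\frac{K^2}{4d}\,\nu(\chi^2).
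\]
Since $\nu(\chi^2)>0$, we can fix $K$ so that $\lambda(\tau_\eps)\le-\Lambda$ for all small $\eps$.

\step{3 (Steerability)} For small $\eps$, the last column $V_\eps$ of $\tau_\eps$ satisfies $(V_\eps(x)|x-x_0)<0$ on $D\setminus\{x_0\}$. Indeed, it equals $V$ off the compact support of $\chi$, and it is uniformly close to $V$ on this support. So the flow of $V_\eps$ attracts every point of $D$ to $x_0$ and fixes every point outside $D$.

Let $F$ be non-empty, closed and invariant under the fields \eqref{fields} associated with $\tau_\eps$. Since $\tau_\eps$ has rank $d$, the orbits of a single point are open, so there is only one orbit. Hence $F$ contains a pair $(x_0,y)$. Choose one for which $|y-x_0|$ is minimal, and suppose that $y\neq x_0$.

Take $u$ such that $\tau_\eps(y)u=x_0-y$, and follow the corresponding field for a short time. We reach $(x',y')\in F$ with $x'\in D$ and $|y'-x_0|<|y-x_0|$. Following $V_\eps$ for an infinite time then shows that $(x_0,y')$ or $(x_0,x_0)$ belongs to $F$. This contradicts minimality. So $\tau_\eps$ is steerable, and Proposition~\ref{pr:crit} completes the proof.\hfill$\Box$

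\section{The case of $d$ Brownian motions}\label{sec:d}

We begin with a geometric obstruction, which shows that the additional column in Theorem~\ref{th:gen} cannot be removed. We then prove that, for additive noise, this obstruction gives the exact optimal rate.

\subsection{A lower bound and a counterexample in every dimension}

Equip $\R^d$ with the Riemannian metric $G=a^{-1}$, and write ${\cal A}=\frac12\Delta_G+\hat b$. With $\nabla$ the Levi-Civita connection, set
\[
\ul(x)=\min_{|u|_G=1}\Big\{(\nabla_u\hat b\,|\,u)_G-\tfrac12{\rm Ric}(u,u)\Big\}.
\]
When $\sigma=I_d$, this is the smallest eigenvalue of $\frac12(Db+Db^*)(x)$.

\begin{lemma}\label{le:low}
Let $\tau$ be a root with $d$ columns and let $v\ne0$. The drift of $\log|J_tv|_{G(X_t)}$ has the form $h(X_t,J_tv)$, where $h(x,\cdot)\ge\ul(x)$.\end{lemma}

\begin{proof}
The columns $\tau_1,\dots,\tau_d$ form an orthonormal frame. We use the standard covariant It\^o equation satisfied by $v_t=J_tv$ (see \cite{Li}):
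\[
Dv_t=\sum_k\nabla_{v_t}\tau_k\,dW^k_t+\big(\nabla_{v_t}\hat b-\tfrac12{\rm Ric}^\sharp v_t\big)dt .
\]
With $u=v/|v|_G$, It\^o's formula gives
\[
h(x,v)=(\nabla_u\hat b|u)_G-\tfrac12{\rm Ric}(u,u)+\tfrac12\sum_k|\nabla_u\tau_k|_G^2-\sum_k(\nabla_u\tau_k|u)_G^2 .
\]
The matrix $\Sigma_{jk}=(\nabla_u\tau_k|\tau_j)_G$ is skew-symmetric. For such a matrix and a unit vector $\xi$, we have ${\rm Tr}(\Sigma\Sigma^*)\ge2|\Sigma\xi|^2$: look at the first row and the first column in an orthonormal basis starting with $\xi$. So the last two terms have a non-negative sum.
\end{proof}

\begin{theorem}\label{th:cex}
For every $d\ge2$, there is a reversible diffusion satisfying $\HH$ that has no weakly confluent root with $d$ columns. It can be taken equal to $dX_t=-X_tdt+dW_t$ outside a compact set.
\end{theorem}

\begin{proof}
\step{1 (A diffusion with $\nu(\ul)>0$)} The thrice-punctured sphere and the complement of the figure-eight knot carry complete hyperbolic metrics of finite volume (see \cite{Thu}). They are open subsets of $\R^2$ and $\R^3$ respectively. By taking products, we get an open set $M\subset\R^d$ with a metric $G_0$ of finite volume such that ${\rm Ric}\le-G_0$.

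In a cusp, the metric reads $d\rho^2+e^{-2\rho}g_0$, and $\rho$ has bounded gradient and Hessian. Cut off each factor far in its cusps, by a function of $\rho$, and multiply these cut-offs. We obtain $\phi\in{\cal C}^\infty_c(M)$ with $0\le\phi\le1$ and
\[
c_0:=\int_M\big(\phi^2-2\|\nabla^2\phi\|-6|\nabla\phi|^2\big)\,d{\rm vol}>0 .
\]
Let $G$ be a metric on $\R^d$ that equals $G_0$ near the support of $\phi$ and is Euclidean outside a compact set. Put
\[
p=\phi^2+\eps e^{-|x|^2},\qquad {\cal A}=\tfrac12\Delta_G+\tfrac12\nabla\log p .
\]
This diffusion has the announced form and is reversible for $\nu\propto p\,{\rm vol}_G$. Now $p\,\nabla^2\log p=\nabla^2p-\nabla p\otimes\nabla p/p$, and $p\mapsto|\nabla p|^2/p$ is subadditive. Hence
\[
2\int\ul\,p\;d{\rm vol}_G\ \ge\ c_0-O(\eps),
\]
which is positive for small $\eps$. We fix such an $\eps$.

\step{2 (Conclusion)} Let $\tau$ be a root with $d$ columns. Take a smooth function $\psi$ with $\psi(s)=s$ for $s\le-1$ and $\psi(s)=0$ for $s\ge0$, and set
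\[
U(x,y)=\psi\big(\log|y-x|_{G(x)}\big),\qquad x\ne y .
\]
The coefficients are Lipschitz continuous and $G$ is constant at infinity, so ${\cal A}^{(2)}U$ is bounded. By Taylor's formula, ${\cal A}^{(2)}U(x,x+z)-h(x,z)\to0$ as $z\to0$, locally uniformly in $x$. Extend ${\cal A}^{(2)}U$ to the diagonal by $\ul$. By Lemma~\ref{le:low}, the extension $H$ is bounded and lower semi-continuous.

Fix $x\ne y$, and let $\mu_T$ be the average over $[0,T]$ of the laws of $(X^x_t,X^y_t)$. The two points never meet and $U$ is bounded above. It\^o's formula therefore gives $\limsup_T\mu_T(H)\le0$. The family $(\mu_T)_{T\ge1}$ is tight, and its limit points are invariant. If $\tau$ were weakly confluent, $\mu_T$ would converge to $\nu_\Delta$. Then $\liminf_T\mu_T(H)\ge\nu(\ul)>0$, a contradiction.
\end{proof}

\subsection{Additive noise: the optimal rate}

When $\sigma=I_d$, the roots with $d$ columns are the smooth Lipschitz maps $R:\R^d\to O(d)$, and \eqref{dup} reads
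\[
dX_t=b(X_t)dt+R(X_t)dW_t .
\]
Any constant invertible $\sigma$ reduces to this case by a linear change of variables.

\begin{theorem}\label{th:add}
Assume $\HH$ with $\sigma=I_d$ and $d\ge2$. Set $\lambda_*=\int\min_{|u|=1}(Db(x)u|u)\,\nu(dx)$.

\smallskip\noindent$(a)$ $\lambda_*\le\frac1d\int{\rm div}\,b\;d\nu<0$.

\smallskip\noindent$(b)$ $\lambda(R)\ge\lambda_*$ for every root $R$ with $d$ columns.

\smallskip\noindent$(c)$ For every $\eta>0$, there is an exponentially confluent root $R:\R^d\to SO(d)$, equal to $I_d$ outside a compact set, such that $\sup_x\|R(x)-I_d\|\le\eta$ and $\lambda(R)\le\lambda_*+\eta$.
\end{theorem}

\begin{remark}
$\rhd$ For additive noise, the criteria of \cite{LPP} are based on $(b(x)-b(y)|x-y)/|x-y|^2$. The lower envelope of this function on the diagonal is $\ul$. The number $\lambda_*$ appears in \cite[Section 3.3]{LPP} only in a necessary condition for the criterion. Here it is the exact optimal rate.

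\noindent$\rhd$ If $b=-\nabla U$, then $-\lambda_*$ is the mean of the \emph{largest} eigenvalue of $D^2U$, whether or not $U$ is convex. For a quadratic potential, the rate of the original equation is the smallest eigenvalue.

\noindent$\rhd$ The theorem applies to the Hopf normal form, for which the original equation can have a positive exponent \cite{CE}.

\noindent$\rhd$ For non-constant $a$, we do not know whether the bound of Lemma~\ref{le:low} is attained in the limit.
\end{remark}

\begin{proof}
\step{1 (Claims $(a)$ and $(b)$)} Lemma~\ref{le:low} gives $\E\log|J_Tv|\ge T\lambda_*$ for unit vectors $v$, which proves $(b)$. The first inequality in $(a)$ is clear.

For the second one, take $R=I_d$ and $X_0\sim\nu$, and let $p$ be the density of $\nu$. Set
\[
Y_t=\frac{p(X_t)\det J_t}{p(X_0)},\qquad\text{where}\quad\det J_t=\exp\int_0^t{\rm div}\,b(X_s)ds .
\]
The map $x\mapsto X^x_t$ is $a.s.$ smooth and injective on an open set of full measure. A change of variables gives $\E Y_t\le1$. In particular, $\log p(X_t)-\log p(X_0)$ has an integrable positive part. Its mean is zero, as one sees by truncating $\log p$ at $\pm n$ and using stationarity and monotone convergence. By Jensen's inequality,
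\[
t\int{\rm div}\,b\;d\nu=\E\log Y_t\le0 .
\]
Equality would force $Y_t=1$ $a.s.$ for all $t$. Then $\log p(X_t)$ would have finite variation, so $\nabla p\equiv0$, which is impossible.

\step{2 (Cells)} We turn to $(c)$. Fix $\eta>0$; from now on, $C$ denotes constants that depend only on $d$. By Vitali's covering theorem, there are finitely many disjoint closed balls $\bar B_i$, smaller concentric open balls $D_i$, and unit vectors $e^i$ such that
\begin{equation}\label{vitali}
(Db\,e^i|e^i)\le\ul+\eta\ \text{ on }D_i,\qquad\int_{\R^d\setminus\bigcup_iD_i}\|Db\|\,d\nu\le\eta .
\end{equation}
Let $S_i\subset\bar B_i$ be an open concentric annulus that surrounds $D_i$ at a positive distance. We call \emph{cells} the sets $D_i$ and $S_i$. Their closures are disjoint.

Fix a unit vector $e^0$ and, for each $i$, a plane containing $e^0$ and $e^i$. To each cell $O\in\{D_i,S_i\}$ attach an orthonormal basis $(f^O_1,\dots,f^O_d)$ whose first two vectors span this plane, with
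\[
f_1^{D_i}=e^i,\qquad f_1^{S_i}=e^0 .
\]
A continuous path cannot go between $D_i$ and a cell other than $S_i$ without crossing $S_i$. Therefore, if it visits two distinct cells $O$ and $O'$ consecutively, then
\begin{equation}\label{plane}
f_1^O\in{\rm Span}\big(f_1^{O'},f_2^{O'}\big).
\end{equation}

Let $\chi_O\ge0$ be smooth and positive exactly on $O$. We use \eqref{osc} with $\tau_0=I_d$ and with one index $k$ for each pair $(O,j)$, $2\le j\le d$:
\[
\omega_k=f_j^O,\qquad A_k=K\chi_O\;f_1^O\wedge f_j^O .
\]

\step{3 (Inside one cell)} In \eqref{lim} the term in $dB$ now vanishes, and the $B^k$ are independent of $X$. We may therefore condition on the whole path of $X$. Write $\E_X$ for the conditional expectation, $M_t=Db(X_t)$, and $v_t=\bar J_tv$ with $|v|=1$.

Consider a time interval $[t',t'']$ in which $X$ visits no cell other than $O$. Dropping the index $O$, the coordinates $y_j=(v_t|f_j)$ satisfy
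\begin{align*}
dy_1&=(M_tv_t|f_1)dt+K\chi(X_t)\sum_{j\ge2}y_j\,d\beta^j_t,\\
dy_j&=(M_tv_t|f_j)dt-K\chi(X_t)\,y_j\,d\tilde\beta^j_t,\qquad j\ge2,
\end{align*}
where the $\beta^j$ and $\tilde\beta^j$ are independent real Brownian motions. The key quantity is the complex number
\[
w_t=y_1+{\rm i}\sum_{j\ge2}|y_j|=N_O(v_t)\,e^{{\rm i}\theta_t},\qquad\theta_t\in[0,\pi].
\]
Its modulus $N_O$ is a norm such that $|\cdot|\le N_O\le\sqrt d\,|\cdot|$, and $N_O=|\cdot|$ on ${\rm Span}(f_1,f_2)$.

For $j\ge2$, we have $d\langle y_j\rangle=K^2\chi^2y_j^2dt$. By the occupation formula, the local time of $y_j$ at $0$ vanishes. Tanaka's formula then gives $dw_t=\kappa_tdt+dm_t$, where
\[
{\rm Re}\,\kappa_t=(M_tv_t|f_1),\qquad|\kappa_t|\le\sqrt d\,\|M_t\|\,|v_t| .
\]
The real and imaginary parts of the martingale $m$ are orthogonal, and they have the same bracket $\int K^2\chi^2\sum_{j\ge2}y_j^2\,dt$. Thus $m$ is \emph{conformal}, and $d\log w_t=dw_t/w_t$ with no It\^o correction.

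Set $s(t)=\E_X\sin\theta_t$. Since ${\rm Re}(\kappa_t/w_t)\le(M_tf_1|f_1)+C\|M_t\|\sin\theta_t$, taking real parts gives
\begin{equation}\label{growth}
\E_X\log\frac{N_O(v_{t''})}{N_O(v_{t'})}\le\int_{t'}^{t''}\Big[(M_tf_1|f_1)+C\|M_t\|\,s(t)\Big]dt .
\end{equation}
Note that $K$ does not appear explicitly in this bound.

Taking imaginary parts, we see that the drift of $\theta$ is at most $C\|M_t\|$ in absolute value, and that $d\langle\theta\rangle_t\ge d^{-1}K^2\chi^2\sin^2\theta_t\,dt$. By It\^o's formula and Jensen's inequality, for $t'\le u\le t\le t''$,
\[
s(t)\le s(u)+C\int_u^t\|M_r\|dr-\frac{K^2}{2d}\int_u^t\chi^2(X_r)\,s(r)^3dr .
\]
If $X$ visits $O$ during $[u,t]$ with $u<t$, then $\int_u^t\chi^2(X_r)dr>0$, and this inequality forces $\min_{[u,t]}s\to0$ as $K\to+\infty$. Using it again from a minimizing time, we get $\limsup_Ks(t)\le C\int_u^t\|M_r\|dr$. Let $g(t)$ be the supremum of the times in $[t',t]$ at which $X$ is in $O$. Whenever $g(t)>t'$, letting $u\uparrow g(t)$ yields
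\begin{equation}\label{align}
\limsup_{K\to+\infty}s(t)\le C\int_{g(t)}^t\|M_r\|dr .
\end{equation}

\step{4 (From cell to cell)} Let $t_1$ be the infimum of the times at which $X$ is in a cell, and let $O_1$ be the cell whose closure contains $X_{t_1}$. Inductively, let $t_{n+1}$ be the infimum of the times after $t_n$ at which $X$ is in a cell other than $O_n$, and define $O_{n+1}$ accordingly. Cells are bounded and at a positive distance from each other. By the strong Markov property, the number $n_T$ of these times in $[0,T]$ is integrable.

Step~3 applies on each interval $[t_n,t_{n+1}\wedge T]$, and $g(t)>t_n$ for $t>t_n$. At time $t_{n+1}$, we change the norm. The function $\log N_{O_{n+1}}-\log N_{O_n}$ is $C$-Lipschitz on the unit sphere. By \eqref{plane}, it vanishes at $\pm f_1^{O_n}$. Its value at $v_{t_{n+1}}$ is therefore at most $C\sin\theta_{t_{n+1}}$, where the angle refers to $O_n$. By \eqref{align}, the mean cost of the change is asymptotically at most
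\[
C\int_{g(t_{n+1})}^{t_{n+1}}\|M_r\|dr .
\]
These intervals do not overlap, and $X$ is in no cell during them. Moreover, \eqref{align} shows that $s(t)\to0$ whenever $t>t_n$ and $X_t\in O_n$. Before $t_1$, $\log|v_t|$ grows at rate at most $\|M_t\|$. Adding up the bounds \eqref{growth}, we obtain
\[
\limsup_{K\to+\infty}\E_X\log|v_T|\le\frac{\log d}2+\int_0^T\Big[\sum_i\mathbf 1_{D_i}(X_t)(M_te^i|e^i)+C\,\mathbf 1_{\{X_t\notin\bigcup_iD_i\}}\|M_t\|\Big]dt .
\]
For all $K$ and $v$, the same decomposition gives the integrable bound $\E_X\log|v_T|\le C\int_0^T\|M_t\|dt+n_T\log d$. So Fatou's lemma, \eqref{sphere} and \eqref{vitali} yield
\[
\limsup_{K\to+\infty}\E\log\|\bar J_T\|\le c_d+\frac{\log d}2+T(\lambda_*+C\eta).
\]
Choose $T$ large, then $K$ large. By Proposition~\ref{pr:osc}, the root $R=e^{\Omega_\eps}$ satisfies $\lambda(R)\le\lambda_*+C\eta$ for all small $\eps$. As $\eta$ is arbitrary, it only remains to prove that $R$ is steerable.

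\step{5 (Steerability)} We use a pursuit argument, related to that of \cite[Lemma 3.1]{BCJ}. Let $F$ be non-empty, closed and invariant, and let $\rho=\inf_F|y-x|$. Far from the origin $R=I_d$, so the fields \eqref{fields} translate pairs. Hence a minimizing sequence can be moved into a fixed compact set, and the infimum is attained at some $(x,y)\in F$. Suppose that $\rho>0$, and set $\xi=(y-x)/\rho$.

Let the first point chase the second one: with $\xi_t=(y_t-x_t)/|y_t-x_t|$, use the control $u_t=R(x_t)^*\xi_t$. The trajectory stays in $F$, by approximation with piecewise constant controls. Also $\dot x_t=\xi_t$ and
\[
\frac d{dt}|y_t-x_t|=\big(R(y_t)R(x_t)^*\xi_t\,\big|\,\xi_t\big)-1\le0 .
\]
By minimality this derivative vanishes, so $R(y_t)^*\xi_t=R(x_t)^*\xi_t$ and both points move with velocity $\xi$. Exchanging their roles gives the opposite motion. Thus $(x+t\xi,y+t\xi)\in F$ for every $t\in\R$, and $t\mapsto R(x+t\xi)^*\xi$ is $\rho$-periodic. This function equals $\xi$ for large $t$, hence for all $t$.

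For large $t$, the pair can also be translated by any vector orthogonal to $\xi$. The same conclusion therefore holds on every line parallel to $\xi$, so that $R\xi\equiv\xi$ on $\R^d$. For small $\eps$, this means that $\Omega_\eps\xi\equiv0$. On a given cell, the sines in \eqref{osc} are linearly independent. It follows that $(f_1\wedge f_j)\xi=0$ for all $j\ge2$, that is, $\xi=0$. This is absurd, so $\rho=0$. Proposition~\ref{pr:crit} completes the proof.
\end{proof}

\section{Application to Richardson-Romberg extrapolation}\label{sec:RR}

\subsection{Setting and background}

Let $\gamma_n=\gamma_1n^{-\kappa}$ with $\frac15\le\kappa\le\frac13$, and let $\Gamma_n=\gamma_1+\dots+\gamma_n$. Given a root $\tau$, let $\bar X$ be the Euler scheme of \eqref{dup} on the grid $(\Gamma_n)$. Let $\bar Y$ be the Euler scheme on the grid obtained by halving each step, driven by the same Brownian motion. The extrapolated estimator is
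\[
\bar\nu_n(f)=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\big(f(\bar Y_{2k-2})+f(\bar Y_{2k-1})-f(\bar X_{k-1})\big).
\]
The law of each scheme only depends on $b$ and $a$. The root determines how the two are correlated. We need the following assumptions from \cite{LPP}.

\smallskip\noindent
$\mathbf{(S)}$: There are $\alpha\in(0,1]$, $c,C>0$ and a positive ${\cal C}^2$-function $V$, tending to infinity at infinity and with bounded Hessian, such that
\[
|\nabla V|^2\le CV,\qquad|b|^2\le CV^\alpha,\qquad{\rm Tr}\,a=o(V^\alpha),\qquad(\nabla V|b)\le C-cV^\alpha .
\]
$\mathbf{(P)}$: $f-\nu(f)={\cal A}g$ for some $g\in{\cal C}^7$, where $f$, $g$ and the derivatives of $g$ up to order $7$ are dominated by a power of $V$. The same holds, with $5$ in place of $7$, when $f$ is replaced by
\[
\varphi_1=\tfrac12D^2g\,(b\otimes b)+\tfrac12D^3g\,(b\otimes a)+\tfrac18D^4g\,(a\otimes a).
\]

Set $s_f^2=\int(a\nabla g|\nabla g)\,d\nu$. This is the asymptotic variance of the time averages of the diffusion itself. Assume $\mathbf{(S)}$, $\mathbf{(P)}$, and that the duplicated system has a unique invariant distribution $\mu$. Theorem~3 of \cite{LPP} then states that $\sqrt{\Gamma_n}\,(\bar\nu_n(f)-\nu(f))$ converges in law to ${\cal N}(m_f,\hat s^2)$, where
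\begin{equation}\label{var}
\hat s^2=5s_f^2-4\int\big(\tau^*\nabla g(x)\,\big|\,\tau^*\nabla g(y)\big)\,\mu(dx,dy)\ \ge\ s_f^2 .
\end{equation}
The mean $m_f$ vanishes if $\kappa>\frac15$. If $\kappa=\frac15$, it only depends on $b$, $a$, $f$ and $\gamma_1$.

\subsection{Minimal variance without contraction}

\begin{corollary}
Assume $\HH$ and $\mathbf{(S)}$. There is a root with $d+1$ columns such that, for every $f$ satisfying $\mathbf{(P)}$,
\[
\sqrt{\Gamma_n}\,\big(\bar\nu_n(f)-\nu(f)\big)\Longrightarrow{\cal N}\big(m_f,s_f^2\big)\qquad\text{as }n\to+\infty .
\]
If $\sigma=I_d$ and $d\ge2$, a root with $d$ columns suffices.
\end{corollary}

\begin{proof}
Assumptions $\mathbf{(S)}$ and $\mathbf{(P)}$ do not involve the root. The roots of Theorems~\ref{th:gen} and~\ref{th:add} are weakly confluent, so $\mu=\nu_\Delta$, and \eqref{var} gives $\hat s^2=s_f^2$.
\end{proof}

For $\kappa=\frac15$, the rate $n^{2/5}$ is thus reached with the smallest possible variance and with the same bias, even if the original equation is chaotic. The statement is asymptotic. Our roots oscillate on a small scale, and we claim no gain for a fixed number of steps.

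\appendix

\section{Proof of Proposition \ref{pr:crit}}\label{app:A}

Fix $\lambda'\in(\lambda(\tau),0)$. Let ${\cal E}$ be the event $\{\limsup_t\frac1t\log|Z_t|\le\lambda'\}$, where $Z_t=X^y_t-X^x_t$. It suffices to prove that $\pi(x,y):=\PP({\cal E})$ equals $1$. This is clear if $x=y$, and otherwise $Z$ never vanishes.

\step{1 (Near the diagonal)} Choose $T$ and $\eta>0$ such that $\E\log\|J_T\|<\lambda'T-\eta$. By It\^o's formula, for $t\le T$ and as long as $|Z|\le1$,
\begin{equation}\label{ito}
\log\frac{|Z_t|}{|Z_0|}\le\Xi+\Theta,\qquad\Xi=\int_0^T\ell(X^x_s)ds .
\end{equation}
Here $\Theta\ge0$ collects the It\^o correction and the supremum of the martingale part. It satisfies $\E\Theta^2\le C_T$, uniformly in $(x,y)$.

Denote by $[s]_A$ the truncation of $s$ to $[-2A,2A]$. If $|Z|\le1$ on $[0,T]$, then
\[
\log\frac{|Z_T|}{|Z_0|}\le\Big[\log\frac{|Z_T|}{|Z_0|}\Big]_A+(\Theta-A)^++(\Xi-A)^+ .
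\]
When $|y-x|\le\delta$, the mean of the first two terms on the right is at most
\[
\phi(x):=\sup_{0<|y-x|\le\delta}\E\Big[\log\frac{|Z_T|}{|Z_0|}\Big]_A+\frac{C_T}A .
\]
The function $\phi$ is bounded and lower semi-continuous. As $y\to x$, $(Z_T-J_TZ_0)/|Z_0|$ tends to $0$ in probability. So, as $\delta\downarrow0$, the supremum decreases to a limit that is at most $\E_x[\log\|J_T\|]_A$. Choosing $A$ large and then $\delta<1$ small, we get
\begin{equation}\label{mean}
\nu(\phi)+\E_\nu(\Xi-A)^+<\lambda'T-\eta .
\end{equation}

Let $\Xi_k$ and $\Theta_k$ be the analogous variables on $[kT,(k+1)T]$. Let $M_n$ be the martingale obtained by compensating
\[
\sum_{k<n}\Big(\big[\log(|Z_{(k+1)T}|/|Z_{kT}|)\big]_A+(\Theta_k-A)^+\Big).
\]
Its increments are uniformly bounded in $L^2$. Define
\begin{align*}
Y&=\sup_{n\ge0}\Big\{\sum_{k<n}\big(\phi(X^x_{kT})+(\Xi_k-A)^+\big)+\Xi_n-n(\lambda'T-\eta)\Big\},\\
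Y'&=\sup_{n\ge0}\{M_n+\Theta_n-n\eta\}.
\end{align*}
For $t\in[nT,(n+1)T]$, and as long as $|Z|$ has stayed below $\delta$,
\[
\log|Z_t|\le\log|Z_0|+Y+Y'+n\lambda'T .
\]
Consequently, if $\log|Z_0|+Y+Y'<\log\delta$, then $|Z|$ never reaches $\delta$ and ${\cal E}$ occurs.

The H\'ajek-R\'enyi and Chebyshev inequalities give $\PP(Y'>c)\le C\sum_{n\ge0}(c+n\eta)^{-2}$, uniformly in $(x,y)$. The variable $Y$ only depends on $X^x$. It is $a.s.$ finite for every $x$, by \eqref{mean} and the ergodic theorem. Moreover $Y\le C+\Xi_0+Y\circ\vartheta_T$, where $\vartheta_T$ is the time shift. The variable $\Xi_0$ is continuous in probability with respect to $x$, and $x\mapsto\PP_x(Y\circ\vartheta_T>c)$ is continuous by the strong Feller property. Hence every point has a neighbourhood on which $\PP(Y+Y'>c)\le\frac12$ for some $c$. So there is an open set ${\cal U}$ containing the diagonal on which $\pi\ge\frac12$.

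\step{2 (Everywhere)} Apply steerability to the closure of the orbit of $(x,y)$ under the fields \eqref{fields}. It shows that some piecewise constant control takes $(x,y)$ into ${\cal U}$. Running this control fast makes the drift negligible. By the support theorem \cite{SV}, $\PP((X^x_t,X^y_t)\in{\cal U})>0$ for some $t$. This probability is lower semi-continuous in $(x,y)$, and it is at most $2\pi(x,y)$ by the Markov property. So $\pi$ is bounded away from $0$ on compact sets.

Take a compact set ${\cal K}$ with $\nu({\cal K})>\frac12$. By the ergodic theorem applied to each component, $(X^x_n,X^y_n)\in{\cal K}\times{\cal K}$ for infinitely many integers $n$. On the other hand, $\pi(X^x_n,X^y_n)\to\mathbf 1_{\cal E}$ $a.s.$, by L\'evy's zero-one law. Hence $\PP({\cal E})=1$.\hfill$\Box$

\section{Proof of Proposition \ref{pr:osc}}\label{app:B}

Let $X$ be the stationary solution for the root $\tau_\eps$, and let $J^\eps$ be the associated derivative. The process $B=\int e^{\Omega_\eps(X)}dW$ is a Brownian motion, and $dX_t=b(X_t)dt+\tau_0(X_t)dB_t$. So the law of $(X,B)$ does not depend on $\eps$, and we may regard this pair as fixed. The vector $v_t=J^\eps_tv$ solves
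\[
dv_t=Db(X_t)v_t\,dt+\partial_{v_t}\tau_0(X_t)\,dB_t+\big(\tau_0\,(\partial_{v_t}e^{\Omega_\eps})\,e^{-\Omega_\eps}\big)(X_t)\,dB_t .
\]
Since $\Omega_\eps=O(\eps)$ and $D\Omega_\eps=O(1)$,
\[
(\partial_ve^{\Omega_\eps})e^{-\Omega_\eps}=\sqrt2\sum_k\cos\Big(\frac{k(\omega_k|x)}\eps\Big)(\omega_k|v)A_k+O(\eps|v|),
\]
and both sides vanish outside a fixed compact set. Thus $J^\eps$ solves \eqref{lim} with two changes. Each $B^k$ is replaced by
\[
B^{k,\eps}_t=\sqrt2\int_0^t\cos\Big(\frac{k(\omega_k|X_s)}\eps\Big)dB_s ,
\]
and there is an additional term $dN^\eps_t\,v_t$, where $N^\eps$ is a matrix-valued martingale with bracket $O(\eps^2t)$.

The vectors $k\omega_k$ have distinct non-zero lengths. The bracket of $(B,B^{1,\eps},\dots,B^{n,\eps})$ therefore differs from $t$ times the identity only by terms of the form $\int_0^t\cos((\omega|X_s)/\eps)ds$, with $\omega\ne0$. These tend to $0$ in $L^2$ by the Riemann-Lebesgue lemma, because $(X_s,X_{s'})$ has a density for $s\ne s'$. All brackets have uniformly bounded derivatives, so the family is tight. By L\'evy's characterization, it converges in law, jointly with $X_0$, to independent Brownian motions that are independent of $X_0$.

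The pair $(X,J^\eps)$ solves an equation whose coefficients are smooth and do not depend on $\eps$. Its driving martingales converge in law and have uniformly bounded brackets, and the limit equation has a unique global solution. The stability theorem of Kurtz and Protter \cite[Theorem 5.4]{KP} then shows that $J^\eps_T$ converges in law to $\bar J_T$.

Finally, the roots $\tau_\eps$ are uniformly Lipschitz continuous. As in \eqref{ito}, for unit vectors $v$ we have $\big|\log|J^\eps_Tv|\big|\le\Xi+\Theta$, where $\Xi$ is a fixed integrable variable and $\E\Theta^2$ is bounded uniformly in $\eps$. Applying this to the vectors of a basis shows that $\log\|J^\eps_T\|$ is uniformly integrable. Hence
\[
T\lambda(\tau_\eps)\le\E\log\|J^\eps_T\|\longrightarrow\E\log\|\bar J_T\|\qquad\text{as }\eps\to0.\eqno\Box
\]

\end{document}
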